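\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Fully compatible summation-by-parts operators of arbitrary order
for second derivatives with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct fully compatible narrow-stencil summation-by-parts (SBP) operators
for the second derivative with a variable coefficient. For every $p\geq1$, the
operators have a diagonal norm, order $2p$ in the interior, order $p$ in the
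boundary closure, and a boundary derivative of order $p+1$. This solves a problem
posed by Almquist and Dunham. Any given first derivative SBP operator can be used,
with its norm unchanged, after a modification of rank at most two at each boundary.
The closures can also be chosen so that the spectral radius does not exceed that
of the interior stencil. For the anisotropic elastic wave equation with
displacement boundary conditions, we obtain an explicit, energy-conserving
discretization with no penalty parameter, and prove convergence of order
$\min(2p,p+3/2)$ in the energy norm. Operators of second and fourth order are given
in closed form.
\end{abstract}

\section{Introduction}

The equations of elasticity, viscous flow and anisotropic diffusion contain both
pure second derivatives $(bU_x)_x$ and mixed derivatives $(bU_x)_y$. On a
curvilinear grid, so does the scalar wave equation. The mixed terms have no sign,
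and an energy estimate holds only because they are dominated by the pure terms. A
stable discretization has to preserve this relation up to the boundary.

Difference operators with the summation-by-parts (SBP) property \cite{KS,Strand},
combined with simultaneous approximation terms (SAT) \cite{CGA}, are designed for
this purpose. The simplest choice is to apply a first derivative operator twice.
This nearly doubles the stencil, misses the highest grid frequency, and loses one
order at the boundary. Narrow-stencil operators avoid these drawbacks. They were
derived for constant coefficients in \cite{MN} and for variable coefficients, with
interior orders $2p=2,4,6$, by Mattsson \cite{M}. Further operators of particular
orders can be found in \cite{SP,DZ,SAM}, and interior stencils are studied in
\cite{KP}.

A second derivative operator is called compatible with the first derivative if
its energy dominates that of the wide stencil \cite{MSS}. It is fully compatible
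if, in addition, the two operators use the same approximation of the derivative on
the boundary \cite{MP}. The boundary flux is then controlled pointwise by the
energy. This property is the basis of stability proofs for the shifted wave
equation \cite{MP}, elastic waves \cite{DV,AD} and anisotropic diffusion
\cite{MDHH}.

Full compatibility has so far come with a loss of accuracy. The compatible
operators in \cite{M} have closures of order $p$ and boundary derivatives of order
$p+1$. They are commonly made fully compatible by exchanging the boundary
derivative \cite{DV}. These \emph{adapted} operators have order $p-1$ on the
boundary, and half an order of convergence is lost in the experiments in \cite{AD}
for $2p=4$ and $6$. The fully compatible fourth order operator in \cite{FC} has a
boundary derivative of order $p$ only. Almquist and Dunham
\cite[Section~1]{AD} therefore asked for fully compatible operators for variable
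coefficients with closures of order $p$ and boundary derivatives of order $p+1$.
The loss of an order is still reported in \cite{W}. We are also not aware of an
existence proof for all $p$ for narrow operators that are merely compatible.

In this paper, we construct the requested operators for every $p$. Instead of
solving order conditions and then checking definiteness, we write the discrete
potential energy as a sum of squares. One additional square at the boundary
restores the missing order. Its consistency follows from an identity between the
central stencils for the first and second derivative. We characterize the first
derivative operators that have a fully compatible partner, and show that every
other one can be repaired without changing the norm. We also prove that the
closure need not reduce the time step. In an application to elastic waves, the new
operators converge with order $\min(2p,p+3/2)$ in the energy norm. The same scheme
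with adapted operators is in general limited to order $p+1/2$.

Section 2 contains the definitions. The operators are constructed and analyzed in
Section 3, and applied to problems in several space dimensions in Section 4. Two
explicit examples follow in Section 5, and Section 6 concludes the paper.

\section{Preliminaries}

For smooth functions with bounded support in $[0,\infty)$, we have
\[
\int_0^\infty V(bU_x)_x\,dx=-\int_0^\infty bV_xU_x\,dx-b(0)V(0)U_x(0).
\]
To mimic this identity, we use a grid $0=x_0<x_1<\cdots$ with $x_{j+1}-x_j=1$ for
all large $j$. Points near the boundary need not be equidistant. A function is
identified with the vector of its grid values, and a prime denotes the exact
derivative. We write $e_j$ for the unit vectors, $\|\cdot\|$ for the Euclidean
norm, and $\PP_k$ for the polynomials of degree at most $k$. All matrices are
banded, so they can be applied to polynomials. Throughout, $p\geq1$ is fixed and
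\[
\phi(x)=x^{p+1}.
\]

The central stencils of order $2p$ are the unique coefficients with
\[
\sum_{k=-p}^p a_ku(k)=u'(0),\qquad \sum_{k=-p}^p c_ku(k)=u''(0),\qquad u\in\PP_{2p}.
\]
We set $a_k=c_k=0$ for $|k|>p$. We have $a_{-k}=-a_k$ and $c_{-k}=c_k$, so the
second formula is also exact on $\PP_{2p+1}$. Applying it to $xu$ with
$u\in\PP_{2p}$ gives $\sum kc_ku(k)=2u'(0)$. By uniqueness,
\begin{equation}\label{comm}
kc_k=2a_k .
\end{equation}

\subsection{Summation-by-parts operators}

\begin{definition}\label{def1}
The matrix $D=H^{-1}Q$ is a first derivative SBP operator of order $(2p,p)$ if $H$
is diagonal and positive definite,
\[
Q+Q^T=-e_0e_0^T,\qquad Du=u'\quad\text{for } u\in\PP_p,
\]
and for all large $i$ we have $H_{ii}=1$ and $Q_{ik}=a_{k-i}$ for every $k$.
\end{definition}

With this interior stencil, the boundary order $p$ cannot be increased
\cite{KS,LLN}. We write $\|u\|_H^2=u^THu$ and use the same symbol for the induced
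operator norm. For a coefficient $b$, let $B=\diag(b_0,b_1,\dots)$.

\begin{definition}\label{def2}
A second derivative SBP operator \emph{compatible} with $D$ has the form
\[
D_2^{(b)}=H^{-1}\bigl(-A^{(b)}-b_0e_0d^T\bigr),\qquad
A^{(b)}=D^THBD+R^{(b)},\qquad R^{(b)}=\sum_{j\geq0}b_jR_j .
\]
The matrices $R_j$ are symmetric positive semidefinite, have finitely many nonzero
entries, and are translates of each other for large $j$. The boundary derivative
$d$ has finitely many nonzero entries, with sum zero. Neither $R_j$ nor $d$ depends
on $b$. The operator is \emph{fully compatible} if $d^T=e_0^TD$. It is
\emph{narrow} if, for large $i$, the value $(D_2^{(b)}u)_i$ depends only on $u_k$
and $b_k$ with $|k-i|\leq p$.
\end{definition}

Since $D^TH=-Q-e_0e_0^T$, an equivalent form is
\begin{equation}\label{alt}
D_2^{(b)}=DBD-H^{-1}R^{(b)}+b_0H^{-1}e_0\,(e_0^TD-d^T).
\end{equation}
The last term vanishes for a fully compatible operator. The adapted operators are
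obtained by deleting it.

\subsection{Order conditions}

We say that $D_2^{(b)}$ has order $(2p,p)$ if
\begin{equation}\label{order}
D_2^{(b)}u=(bu')',\qquad b=x^k,\quad u=x^s,
\end{equation}
holds in every row when $k+s\leq p+1$, and in all rows far from the boundary when
$k+s\leq2p+1$. The boundary derivative has order $p+1$ if $d^Tu=u'(0)$ for
$u\in\PP_{p+1}$.

On a bounded grid with indices $0,\dots,n$ and $n$ large, we use the closure at
the left end and its mirror image at the right end. This is possible because the
interior stencils below are invariant under reflection. We then have
$Q+Q^T=e_ne_n^T-e_0e_0^T$. For grid spacing $h$, we multiply $H$ by $h$, and $d$
and $R_j$ by $h^{-1}$. By Taylor's formula, the truncation error for smooth $b$
and $u$ is $\mathcal O(h^p)$ on a fixed number of points at each end, and
$\mathcal O(h^{2p})$ elsewhere.

\section{Construction of fully compatible operators}

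We begin with the interior stencil in Section \ref{sec_int}, and close it at the
boundary for a given $D$ in Section \ref{sec_cl}. Full compatibility is treated in
Section \ref{sec_fc}. In Section \ref{sec_sr}, we show that a suitable $D$ exists
for every $p$ and bound the spectral radius.

\subsection{The interior stencil}\label{sec_int}

Consider the grid $\ZZ$. The point $j$ belongs to the $p+1$ windows
$\{j-p+r,\dots,j+r\}$, $r=0,\dots,p$. Let $q_{jr}^Tu$ be the derivative at $j$ of
the polynomial in $\PP_p$ that interpolates $u$ on window $r$, and let
$\bar q_j^Tu=\sum_ka_ku_{j+k}$. We define
\[
\omega_r=\binom pr^2\Big/\binom{2p}p,\qquad
M_j=\sum_{r=0}^p\omega_r\,q_{jr}q_{jr}^T,\qquad
S_j=\sum_{r=0}^p\omega_r\,(q_{jr}-\bar q_j)(q_{jr}-\bar q_j)^T .
\]
The $\omega_r$ are known as linear weights of central WENO schemes. For the
derivation of such weights from Neville's formula, see \cite{CFR}. Here they are
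used to average the squares of the derivatives, so that $u^TM_ju$ approximates the
energy density $u'(j)^2$.

\begin{theorem}\label{thm_int}
We have $M_j=\bar q_j\bar q_j^T+S_j$. Moreover, $S_ju=0$ if and only if $u$ agrees
with a polynomial in $\PP_p$ on $\{j-p,\dots,j+p\}$. The operator $-\sum_jb_jM_j$
is narrow and satisfies \eqref{order} for $k+s\leq2p+1$.
\end{theorem}

\begin{proof}
We may take $j=0$. Let $I_{l,m}$ be the interpolation polynomial of $u$ on
$\{-l,\dots,m\}$. For $l,m\geq1$, Neville's formula reads
\[
(l+m)I_{l,m}=(x+l)I_{l-1,m}+(m-x)I_{l,m-1}.
\]
Both polynomials on the right equal $u_0$ at the origin. Therefore, the numbers
$y_{l,m}=\binom{l+m}lI_{l,m}'(0)$ satisfy $y_{l,m}=y_{l-1,m}+y_{l,m-1}$. Using
this relation $p$ times gives $y_{p,p}=\sum_r\binom pr y_{p-r,r}$, that is,
\begin{equation}\label{mean}
\bar q_0=\sum_r\omega_rq_{0r}.
\end{equation}
The choice $u=x$ shows that $\sum\omega_r=1$, and the decomposition of $M_0$
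follows.

If $S_0u=0$, then all $q_{0r}^Tu$ are equal. The interpolants on two consecutive
windows agree at $p$ points, including the origin, and now have the same
derivative there. Their difference has $p+1$ zeros with multiplicity and hence
vanishes. Thus all the interpolants coincide. The converse is clear.

The entry $(M_j)_{ik}$ is zero unless $i,j,k$ lie in a common window, so the
operator is narrow. To determine its order, let $k+s\leq2p+1$. We claim that
\[
(x^k)^TM_0\,x^s=\delta_{k1}\delta_{s1}.
\]
By symmetry, we may assume $k\leq p$. Then $q_{0r}^Tx^k=\delta_{k1}$ for all $r$.
If $k=1$, then $s\leq2p$ and the claim follows from \eqref{mean}. Now take
$b=e^{\zeta x}$ and $u=e^{\xi x}$. Since $(M_j)_{ik}=(M_0)_{i-j,k-j}$, we obtain
\[
-\sum_jb_j(M_ju)_0=-\sum_{k,l}(M_0)_{kl}\,e^{-(\zeta+\xi)k}e^{\xi l}
=(\zeta+\xi)\xi+\mathcal O\bigl((|\zeta|+|\xi|)^{2p+2}\bigr).
\]
The exact value is $(bu')'(0)=(\zeta+\xi)\xi$. Comparing Taylor coefficients in
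$\zeta$ and $\xi$ proves \eqref{order} in row zero. The other rows follow by
translation.
\end{proof}

In particular, uniqueness of the central stencil gives
$\sum_j(M_j)_{ik}=-c_{k-i}$.

\subsection{The boundary closure}\label{sec_cl}

Let $D$ be any operator as in Definition \ref{def1}. Choose $J_0\geq p$ such that
the rows $j\geq J_0$ of $H$ and $Q$ have their interior form, and the grid has
unit spacing from $x_{J_0-p}$ on. For $J\geq J_0$, define
\begin{equation}\label{zJ}
A_J=D^THD+\sum_{j\geq J}S_j,\qquad z_J=-H\phi''-A_J\phi,\qquad s_J=\phi^Tz_J .
\end{equation}
For $i\geq J+p$, we have $(A_J)_{ik}=-c_{k-i}$ by Theorem \ref{thm_int}. The
residual $z_J$ vanishes in these rows, so $s_J$ is well defined.

Let $\Pi$ be the orthogonal projector onto the vectors that are supported in
$\{0,\dots,J+p\}$ and orthogonal to $\PP_{p+1}$. If $s_J>0$, we set
\begin{equation}\label{closure}
R_0=\frac{z_Jz_J^T}{s_J}+\kappa\Pi,\qquad R_j=0\quad(0<j<J),\qquad
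R_j=S_j\quad(j\geq J),
\end{equation}
where $\kappa\geq0$. The first term has the form of the symmetric rank-one update
in quasi-Newton methods. The term $\kappa\Pi$ plays no role for the order
conditions, but is used in Section \ref{sec_err}.

\begin{theorem}\label{thm_cl}
Let $D$ be a first derivative SBP operator of order $(2p,p)$. A narrow compatible
operator of order $(2p,p)$ with boundary derivative $d$ exists if and only if $d$
has order $p+1$. We have $s_J>0$ for all large $J$, and \eqref{closure} defines
such an operator whenever $s_J>0$.
\end{theorem}

\begin{proof}
We start with positivity. From \eqref{zJ},
\begin{equation}\label{zrec}
z_J=z_{J_0}+\sum_{J_0\leq j<J}S_j\phi .
\end{equation}
Translates of $\phi$ differ by elements of $\PP_p$. By Theorem \ref{thm_int}, the
number $\sigma=\phi^TS_j\phi$ is therefore positive and independent of $j$. Hence
\begin{equation}\label{sJ}
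s_J=s_{J_0}+\sigma(J-J_0),
\end{equation}
which is positive for large $J$. All $R_j$ are then positive semidefinite.

The main step is to show that
\begin{equation}\label{orth}
v^Tz_J=0\qquad\text{for all } v\in\PP_p .
\end{equation}
It suffices to consider monic polynomials $v$ of degree $p$, since they span
$\PP_p$. Put $u=xv$, so that $u-\phi\in\PP_p$. Every $w\in\PP_p$ satisfies
$A_Jw=Q^Tw'=-Hw''-e_0w'(0)$. As $\phi'(0)=0$, it follows that
\begin{equation}\label{Auv}
A_Jv=-Hv''-e_0v'(0),\qquad A_Ju=-Hu''-e_0u'(0)-z_J .
\end{equation}
Fix $m\geq J+2p$. We evaluate
\[
X=\sum_{i\leq m}\bigl(v_i(A_Ju)_i-u_i(A_Jv)_i\bigr)
\]
in two ways. First, $vu'-uv'=v^2$ and $vu''-uv''=2vv'$, so \eqref{Auv} gives
\begin{equation}\label{X1}
X=-2\sum_{i\leq m}H_{ii}v_iv_i'-v_0^2-v^Tz_J .
\end{equation}
Second, by symmetry of $A_J$, the terms with both indices at most $m$ cancel. The
remaining entries belong to the interior stencil, and \eqref{comm} gives
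\[
X=\sum_{i\leq m<k}(A_J)_{ik}(v_iu_k-u_iv_k)
=-\sum_{i\leq m<k}(k-i)c_{k-i}\,v_iv_k=-2\sum_{i\leq m<k}Q_{ik}v_iv_k .
\]
By Definition \ref{def1},
\[
\sum_{i\leq m}H_{ii}v_iv_i'=\sum_{i\leq m}v_i(Qv)_i
=-\tfrac12v_0^2+\sum_{i\leq m<k}Q_{ik}v_iv_k .
\]
Thus $X=-2\sum_{i\leq m}H_{ii}v_iv_i'-v_0^2$. Comparison with \eqref{X1} proves
\eqref{orth}.

Assume now that $d$ has order $p+1$. The rows $i>J+p$ of $D_2^{(b)}$ are those of
Theorem \ref{thm_int}. For the closure, we use the observation from \cite{DZ} that
$DBD$ can violate only one of the boundary order conditions. Let $b=x^k$ and
$u=x^s$ with $k+s\leq p+1$.

If $s\leq p$, then $R^{(b)}u=0$ by \eqref{orth} and Theorem \ref{thm_int}, and
$(e_0^TD-d^T)u=0$. Since $bu'\in\PP_p$, formula \eqref{alt} yields
$D_2^{(b)}u=D(bu')=(bu')'$. The remaining case is $b=1$, $u=\phi$. Here
$R_0\phi=z_J$, so $A^{(1)}\phi=A_J\phi+z_J=-H\phi''$. Together with $d^T\phi=0$,
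this gives $D_2^{(1)}\phi=\phi''$.

For the converse, note that the matrix $A^{(1)}$ just constructed does not depend
on $d$, and satisfies $A^{(1)}u=-Hu''-e_0u'(0)$ on $\PP_{p+1}$. Let
$\tilde A^{(1)}$ and $d$ belong to any narrow compatible operator of order
$(2p,p)$. The two matrices have the same interior stencil. Their difference
$Z=A^{(1)}-\tilde A^{(1)}$ is thus symmetric with finitely many nonzero entries,
and
\[
Zu=e_0\bigl(d^Tu-u'(0)\bigr),\qquad u\in\PP_{p+1}.
\]
Taking $u=1$ shows that $Z1=0$. Hence $d^Tu-u'(0)=1^TZu=0$.
\end{proof}

\subsection{Full compatibility}\label{sec_fc}

It remains to raise the order of the first row of $D$. Choose finitely supported
vectors $\alpha$ and $\beta$ with
\begin{equation}\label{ab}
\alpha,\beta\perp\PP_p,\qquad \alpha_0=1,\qquad \beta_0=0,\qquad \beta^T\phi=1 .
\end{equation}
For example, suitable multiples of the divided differences on $x_0,\dots,x_{p+1}$
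and on $x_1,\dots,x_{p+2}$ have these properties. We define
\begin{equation}\label{rank2}
\tilde Q=Q-\theta(\alpha\beta^T-\beta\alpha^T),\qquad\theta=(Q\phi)_0 .
\end{equation}

\begin{theorem}\label{thm_fc}
A first derivative SBP operator $D=H^{-1}Q$ of order $(2p,p)$ has a narrow, fully
compatible second derivative operator of order $(2p,p)$ if and only if
$\theta=0$. For any $\theta$, the matrix $\tilde D=H^{-1}\tilde Q$ is a first
derivative SBP operator of order $(2p,p)$ that has one. The boundary derivative is
of order $p+1$.
\end{theorem}

\begin{proof}
The row $e_0^TD$ has order $p+1$ exactly when $\theta=0$, so the first statement
follows from Theorem \ref{thm_cl}. The correction in \eqref{rank2} is
skew-symmetric, has finitely many nonzero entries, and annihilates $\PP_p$. Hence
$\tilde D$ satisfies Definition \ref{def1}. By \eqref{ab}, we have
$(\tilde Q\phi)_0=\theta-\theta=0$.
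\end{proof}

\subsection{Existence and spectral radius}\label{sec_sr}

The symbol of the central second derivative is the classical expansion of $\xi^2$
in powers of $2\sin(\xi/2)$, truncated after $p$ terms:
\[
\hat c(\xi)=-\sum_kc_ke^{ik\xi}
=\sum_{k=1}^p\frac{2}{k^2\binom{2k}k}\Bigl(2\sin\frac\xi2\Bigr)^{2k}.
\]
Its maximum $\lambda=\hat c(\pi)$ determines the time step for the periodic
problem. All coefficients are positive and the first equals one. Therefore,
\begin{equation}\label{gap}
\lambda-\hat c(\xi)\geq4-4\sin^2\frac\xi2=|1+e^{i\xi}|^2 .
\end{equation}
Let $\hat a(\xi)=\sum a_ke^{ik\xi}$ and $\mu=\max|\hat a|$. By Theorem
\ref{thm_int}, we have $\hat c=|\hat a|^2+w^*S_0w$ with $w=e^{i\xi x}$. The last
term is positive for $0<|\xi|\leq\pi$, because the differences of $w$ of order
$p+1$ do not vanish. Since $\hat a(0)=0$, we conclude that $\mu^2<\lambda$.

We first construct $D$. The reduction to moment conditions on $H$ is standard
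\cite{KS,Strand,AK}. Positive weights are obtained as in least squares quadrature
\cite{Huy}, by spreading the correction over many points.

\begin{theorem}\label{thm_D}
For every $p\geq1$, there is a first derivative SBP operator of order $(2p,p)$ on
the grid $x_j=j$ such that $(D\phi)_0=0$ and $\|D\|_H^2<\lambda$.
\end{theorem}

\begin{proof}
Let $T=(a_{k-i})_{i,k\geq0}$, so that $\|T\|\leq\mu$. Fix $\gamma\geq0$ with
$\mu+(2+2\gamma)^{-1}<\sqrt\lambda$. For a large integer $L$, we seek
\[
H=I+\gamma e_0e_0^T+\diag(\eta),\qquad Q=T-\tfrac12e_0e_0^T+W,
\]
where the vector $\eta$ and the skew-symmetric matrix $W$ are supported on the
indices $0,\dots,L$. The order conditions read $Wu=y(u)$ for $u\in\PP_p$, where
\[
y(u)_i=-\sum_{k<0}a_{i-k}u(k)+\delta_{i0}\bigl(\tfrac12u(0)+\gamma u'(0)\bigr)
+\eta_iu'(i).
\]
For $u,v\in\PP_p$, we have
\begin{equation}\label{solv}
v^Ty(u)+u^Ty(v)=\sum_i\eta_i(uv)'(i)+\gamma(uv)'(0)-\Psi(u,v),
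\end{equation}
with $\Psi(u,v)=\sum_{k<0\leq i}a_{i-k}(u_iv_k+u_kv_i)-u_0v_0$.

We show that $\Psi(u,v)$ depends only on $(uv)'$. For $u,v\in\PP_{2p-1}$, put
\[
\Phi_m(u,v)=\sum_{k<m\leq i}(i-k)a_{i-k}(u_iv_k-u_kv_i).
\]
The stencil $ka_k$ is symmetric, and $\sum_kka_ku_{m+k}=u_m$ on $\PP_{2p-1}$.
Hence
\[
\Phi_m(u,v)-\Phi_{m+1}(u,v)=\sum_kka_k(u_mv_{m+k}-u_{m+k}v_m)=0 .
\]
The polynomial $t\mapsto\Phi_0(u(\cdot+t),v(\cdot+t))$ is therefore constant, and
$\Phi_0(u',v)=-\Phi_0(u,v')$. Now let $u,v\in\PP_{p-1}$ and write $u=w^{(p)}$ with
$w\in\PP_{2p-1}$. Then
\[
\Psi(xu,v)-\Psi(u,xv)=\Phi_0(u,v)=(-1)^p\Phi_0(w,v^{(p)})=0 .
\]
Thus $\Psi(x^k,x^s)$ depends only on $k+s$ for $k,s\leq p$. In addition,
$\Psi(1,1)=\sum_kka_k-1=0$. Consequently, $\Psi(u,v)=\ell((uv)')$ on
$\PP_p\times\PP_p$ for a linear functional $\ell$ on $\PP_{2p-1}$, which does not
depend on $L$.

The expression \eqref{solv} vanishes if $\sum\eta_if(i)=\ell(f)-\gamma f(0)$ for
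$f=(x/L)^k$, $0\leq k<2p$. The right-hand sides are bounded as $L\to\infty$. We
take $\eta_i=L^{-1}P(i/L)$ for $0\leq i\leq L$, with $P\in\PP_{2p-1}$. The matrix
of the linear system for the coefficients of $P$ tends to the Hilbert matrix,
which is invertible. For large $L$, we thus obtain a solution with
$\max|\eta_i|=\mathcal O(L^{-1})$, and $H$ is positive definite.

Let the columns of $V$ be an orthonormal basis of $\PP_p$ restricted to
$\{0,\dots,L\}$, and let the columns of $Y$ be the corresponding vectors $y(u)$.
Since \eqref{solv} vanishes, $V^TY$ is skew-symmetric. Therefore
\[
W=YV^T-VY^T-V(V^TY)V^T
\]
is skew-symmetric and satisfies $WV=Y$, as required. The basis polynomials have
the form $L^{-1/2}f(x/L)$, where the coefficients of $f$ are bounded uniformly in
$L$. This gives $\|W\|\leq3\|Y\|=\mathcal O(L^{-1/2})$.

Finally, we apply \eqref{rank2} with a fixed $\alpha$ and with
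$\beta=\psi/\|\psi\|^2$. Here $\psi$ is supported on $\{1,\dots,L\}$ and is the
component of $\phi$ orthogonal to $\PP_p$ on that set. Then \eqref{ab} holds. By
convergence of Riemann sums, $L^{-p-3/2}\|\psi\|$ tends to the positive distance
from $\phi$ to $\PP_p$ in $L^2(0,1)$. Moreover,
$|\theta|\leq\mathcal O(1)+\|W\|\,\mathcal O(L^{p+3/2})=\mathcal O(L^{p+1})$. The
correction in \eqref{rank2} thus has norm $\mathcal O(L^{-1/2})$, and
\[
\|\tilde D\|_H=\|H^{-1/2}\tilde QH^{-1/2}\|
\leq\mu+\frac1{2+2\gamma}+\mathcal O(L^{-1/2})<\sqrt\lambda
\]
for large $L$. The operator $\tilde D$ has the stated properties.
\end{proof}

For any narrow compatible operator of order $(2p,p)$ on the half line, the
spectral radius of $H^{-1}A^{(1)}$ is at least $\max(\lambda,\|D\|_H^2)$. Indeed,
$A^{(1)}\geq D^THD$, and the interior stencil has the symbol $\hat c$. The closure
\eqref{closure} comes arbitrarily close to this bound, and attains it when
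$\|D\|_H^2<\lambda$. We also state the result for $G=-H^{-1}Q^T$, the negative
adjoint of $D$, which is used for Dirichlet conditions below.

\begin{theorem}\label{thm_sr}
Let $\Lambda\geq\lambda$ and $\Lambda>\|D\|_H^2$. For all sufficiently large $J$
and all sufficiently small $\kappa\geq0$, the closure \eqref{closure} satisfies
\[
\|Du\|_H^2+u^TR^{(1)}u\leq\Lambda\|u\|_H^2,\qquad
\|Gu\|_H^2+u^TR^{(1)}u\leq\Lambda\|u\|_H^2 .
\]
On bounded grids with spacing $h$ and sufficiently many points, the same holds
with $\Lambda/h^2$ in place of $\Lambda$.
\end{theorem}

\begin{proof}
Put $N=\Lambda H-A_J$. Its bandwidth and entries are bounded independently of $J$,
and the positive constants $\delta_1,\delta_2,\delta$ below do not depend on $J$.
We use IMS localization \cite{CFKS}. Choose grid functions with
$\chi_1^2+\chi_2^2=1$ and increments $\mathcal O(J^{-1})$, such that $\chi_1=1$
for $i\leq J/3$ and $\chi_1=0$ for $i\geq2J/3$. With $v=\chi_1u$ and $w=\chi_2u$,
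\begin{equation}\label{ims}
u^TNu=v^TNv+w^TNw
+\frac12\sum_{i,k}N_{ik}u_iu_k\sum_{m=1}^2(\chi_{m,i}-\chi_{m,k})^2 .
\end{equation}
For large $J$, the last term is $\mathcal O(J^{-2})\sum_{i\leq J}u_i^2$. Also,
$S_jv=0$ for $j\geq J$, so that
\[
v^TNv=\Lambda\|v\|_H^2-\|Dv\|_H^2\geq\delta_1\|v\|^2 .
\]
The vector $w$ vanishes near the closure of $D$. We extend it by zero to $\ZZ$.
Theorem \ref{thm_int}, Parseval's relation and \eqref{gap} give
\[
w^TNw=\Lambda\|w\|^2-\sum_{j\in\ZZ}w^TM_jw+\sum_{j<J}w^TS_jw
\geq\sum_i(w_i+w_{i+1})^2+\sum_{j<J}w^TS_jw .
\]
The form $w^TS_jw+\sum_{i=j-p}^{j+p}(w_i+w_{i+1})^2$ is positive definite in
$w_{j-p},\dots,w_{j+p+1}$, because a nonzero alternating sequence on $2p+1$ points
does not belong to $\PP_p$. Summing over $j<J$, we obtain
$w^TNw\geq\delta_2\sum_{i\leq J+p}w_i^2$. Hence \eqref{ims} yields, for large $J$,
\begin{equation}\label{margin}
u^TNu\geq\delta\sum_{i\leq J+p}u_i^2 .
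\end{equation}

The vectors $S_j\phi$ in \eqref{zrec} are translates of one vector, whose entries
sum to zero since $S_j1=0$. Their sum therefore vanishes except at a fixed number
of indices near $J_0$ and $J$, and $\|z_J\|$ is bounded. By \eqref{sJ}, we have
$\|R_0\|\leq\mathcal O(J^{-1})+\kappa\leq\delta$ for large $J$ and
$\kappa\leq\delta/2$. As $R_0$ is supported on the indices $0,\dots,J+p$,
inequality \eqref{margin} gives $N-R_0\geq0$. This is the first estimate.

The matrix $G$ has the same norm as $D$ and differs from it only in the entry
$(0,0)$, so the same proof gives the second estimate. On a bounded grid, we take
$\chi_1=1$ near both ends. Then $v$ splits into two separated parts, each covered
by the half-line bound. The sum over $j<J$ is supplemented by a sum over $j>n-J$,
and \eqref{margin} holds with the points at both ends included. Scaling by $h$
completes the proof.
\end{proof}

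For $b\geq0$, we have $0\leq A^{(b)}\leq(\max b)A^{(1)}$. Combining Theorems
\ref{thm_cl}, \ref{thm_D} and \ref{thm_sr}, we arrive at the main result.

\begin{corollary}\label{cor}
For every $p\geq1$, there is a narrow, fully compatible pair $D$, $D_2^{(b)}$ of
diagonal-norm SBP operators of order $(2p,p)$ on equidistant grids, with a
boundary derivative of order $p+1$. The number of closure points is independent
of $h$. For every $b\geq0$, the eigenvalues of $H^{-1}A^{(b)}$ lie in
$[0,\lambda h^{-2}\max b]$.
\end{corollary}

\section{Elastic waves in several space dimensions}

In $\Omega=[0,1]^\nu$, we consider the system
\begin{equation}\label{pde}
\rho U_{tt}=\sum_{i,k=1}^\nu\partial_i(C_{ik}\partial_kU)+F,\qquad
U=g\ \text{ on }\partial\Omega,
\end{equation}
for a vector $U$, with smooth coefficients that do not depend on time. We assume
that $\rho>0$, that the block matrix $C=(C_{ik})$ is symmetric positive
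semidefinite, and that its diagonal blocks $C_{ii}$ are positive definite. The
anisotropic elastic wave equation in curvilinear coordinates has this form
\cite{AD}.

We use an equidistant grid with $h=1/n$, and a fully compatible pair given by
\eqref{closure} with $\kappa>0$. Let $(\cdot,\cdot)_h$ and $\|\cdot\|_h$ be the
inner product and norm defined by $H\otimes\cdots\otimes H$. The operators $D_i$,
$\mathcal L_i$ and $\mathcal R_i$ act on every grid line in direction $i$ as
\[
D,\qquad H^{-1}(e_ne_n^T-e_0e_0^T),\qquad \sum_j(H^{-1}R_j)\otimes(C_{ii})_j,
\]
respectively, where $(C_{ii})_j$ is the value at point $j$ of the line. The
operator $G_i=D_i-\mathcal L_i$ is the negative adjoint of $D_i$.

\subsection{Stability}

We include the boundary data in the discrete gradient, as in the method of Bassi
and Rebay \cite{BR}. The semi-discretization is
\begin{equation}\label{scheme}
\rho u_{tt}=\sum_{i,k}D_iC_{ik}\bigl(D_ku-\mathcal L_k(u-g)\bigr)
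-\sum_i\mathcal R_iu+F .
\end{equation}
By \eqref{alt} and full compatibility, $D_iC_{ii}D_i-\mathcal R_i$ is the narrow
operator $D_2^{(C_{ii})}$ in direction $i$. The terms with $\mathcal L_k$ are the
SAT. They contain no parameter, and no linear system has to be solved. We define
\[
\mathcal A(u,v)=\sum_{i,k}(G_iu,C_{ik}G_kv)_h+\sum_i(u,\mathcal R_iv)_h,\qquad
E(u)=(u_t,\rho u_t)_h+\mathcal A(u,u).
\]

\begin{theorem}
The form $\mathcal A$ is symmetric positive semidefinite. If $F=0$ and $g=0$, then
solutions of \eqref{scheme} satisfy $\frac d{dt}E(u)=0$. With the operators of
Theorems \ref{thm_D} and \ref{thm_sr} for $\Lambda=\lambda$, we also have
$\mathcal A(v,v)\leq\nu\lambda h^{-2}\max\|C\|\,\|v\|_h^2$.
\end{theorem}

\begin{proof}
The matrices $C$ and $R_j\otimes(C_{ii})_j$ are symmetric positive semidefinite,
which proves the first claim. With homogeneous data, \eqref{scheme} is equivalent
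to $(v,\rho u_{tt})_h+\mathcal A(v,u)=0$ for all $v$, and we take $v=u_t$. For the
upper bound, replace $C$ by $\max\|C\|\,I$ and apply Theorem \ref{thm_sr} on every
grid line.
\end{proof}

\subsection{Error estimates}\label{sec_err}

Let $l=J+3p$, and let $\Gamma$ be the set of grid points that have an index in
$\{0,\dots,l\}$ or in $\{n-l,\dots,n\}$. It contains all closure points. We write
$\|\cdot\|_\Gamma$ for the norm $\|\cdot\|_h$ restricted to $\Gamma$, and $K$ for
constants independent of $h$. Although no penalty parameter is present, the energy
controls the solution near the boundary.

\begin{lemma}\label{layer}
For small $h$, every grid function satisfies
$\|v\|_\Gamma^2\leq Kh^2\mathcal A(v,v)$.
\end{lemma}

\begin{proof}
We scale to unit spacing. For large $n$, each point of $\Gamma$ lies in a box
$I_1\times\cdots\times I_\nu$ of the following kind. Every $I_i$ is one of the two
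end intervals above, or consists of $l+1$ consecutive indices between them, and at
least one $I_i$ is an end interval. We may assume that $I_1=\{0,\dots,l\}$.

The quantity $\mathcal A(v,v)$ is a sum of nonnegative terms, one for each grid
point and one for each $R_j$ on each grid line. We keep the terms whose stencils
lie in the box, and freeze $C$ at one of its points. We claim that the resulting
form is positive definite on the box.

Suppose that it vanishes at $v$. Since $C_{ii}$ is positive definite, each
retained $R_j$ annihilates all components of $v$. On a line in a middle interval,
Theorem \ref{thm_int} shows that $v\in\PP_p$, because consecutive stencils share
$2p\geq p+1$ points. On a line in $\{0,\dots,l\}$, it shows that $v\in\PP_p$ on
$\{J-p,\dots,l\}$. In addition, $\kappa>0$ gives $v\in\PP_{p+1}$ on
$\{0,\dots,J+p\}$. These sets share $2p+1\geq p+2$ points, so $v\in\PP_p$ on the
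whole line. The right end is analogous. Hence $v$ is the restriction of a
polynomial $V$ of degree at most $p$ in each variable, on which the $D_k$ are
exact.

Each $I_i$ contains at least $p+1$ indices other than $0$ and $n$ whose stencil of
$D$ lies in $I_i$. On the product of these index sets, $G_kv=\partial_kV$, and the
vanishing of the form gives $C\nabla V=0$. This polynomial identity then holds
everywhere. Next, replace the first index by zero. At such points,
$G_1v=\partial_1V+V/H_{00}$ and $G_kv=\partial_kV$ for $k>1$, which gives
$C_{11}V=0$. Thus $V$ vanishes on the whole hyperplane where the first coordinate
is zero. The identity
\[
C_{11}\partial_1V=-\sum_{k>1}C_{1k}\partial_kV
\]
shows by induction that all $\partial_1^sV$ vanish there. Hence $V=0$, and the
claim follows.

There are finitely many types of boxes, and the values of $C$ form a compact set.
The smallest eigenvalue of the frozen forms is therefore bounded below uniformly.
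Freezing changes the matrix of a form by $\mathcal O(h)$, so a uniform bound also
holds with variable $C$ when $h$ is small. We choose one box for each point of
$\Gamma$. Every term of $\mathcal A$ belongs to a bounded number of these boxes,
and the lemma follows by summation and scaling.
\end{proof}

\begin{theorem}\label{thm_err}
Let the solution $U$ of \eqref{pde} be smooth on $\Omega\times[0,t_f]$, and let $u$
solve \eqref{scheme} with exact initial data. For small $h$, the error $\ve=u-U$
satisfies
\[
\max_{0\leq t\leq t_f}\bigl(\|\ve\|_h+E(\ve)^{1/2}\bigr)\leq Kh^{\min(2p,\,p+3/2)}.
\]
\end{theorem}

\begin{proof}
The SAT vanish for the exact solution. Hence
\begin{equation}\label{erreq}
(v,\rho\ve_{tt})_h+\mathcal A(v,\ve)=(v,\tau)_h\qquad\text{for all } v,
\end{equation}
where $\tau$ is the truncation error. We claim that $\tau$ and $\tau_t$ are
$\mathcal O(h^p)$ on $\Gamma$ and $\mathcal O(h^{2p})$ elsewhere. For the terms
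with $i=k$, this follows from Theorem \ref{thm_cl}. For $i\neq k$, the error is
\[
D_i\bigl[C_{ik}(D_k-\partial_k)U\bigr]+(D_i-\partial_i)(C_{ik}\partial_kU).
\]
The bracket is a smooth function of the $i$th coordinate, and its derivative in
that direction has the claimed size. Since $|D_if|\leq K\max|\partial_if|$ along
each line, the claim holds also at edges and corners.

Write $\tau=\tau^B+\tau^I$, where $\tau^B$ is the restriction to $\Gamma$. Then
\[
\|\tau^B\|_h+\|\tau_t^B\|_h\leq Kh^{p+1/2},\qquad\|\tau^I\|_h\leq Kh^{2p}.
\]
We take $v=\ve_t$ in \eqref{erreq} and integrate the term with $\tau^B$ by parts
in time:
\[
E(\ve)(t)=2(\ve,\tau^B)_h(t)
+2\int_0^t\bigl[(\ve_t,\tau^I)_h-(\ve,\tau_t^B)_h\bigr]\,dt' .
\]
By Lemma \ref{layer}, the right-hand side is at most
$K(h^{p+3/2}+h^{2p})\max_tE(\ve)^{1/2}$. This proves the estimate of the energy.
The estimate of $\|\ve\|_h$ follows by integrating $\ve_t$.
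\end{proof}

\begin{remark}
Theorem \ref{thm_err} fails for adapted operators. Take $\nu=1$ and $\rho=C=1$,
and use \eqref{scheme} with $R^{(1)}$ from a compatible pair of order $(2p,p)$ for
which $(D\phi)_0\neq0$. The term deleted from \eqref{alt} gives
\[
(e_0,\tau)_h=K_0h^p\,\partial_x^{p+1}U(0,t)+\mathcal O(h^{p+1}),\qquad K_0\neq0 .
\]
Take $v=\zeta(t)e_0$ in \eqref{erreq}, with $\zeta$ smooth and compactly supported
in $(0,t_f)$, and integrate by parts once in time. Since $\|e_0\|_h\leq Kh^{1/2}$
and $\mathcal A(e_0,e_0)\leq Kh^{-1}$, the left-hand side is bounded by
$Kh^{-1/2}\max_tE(\ve)^{1/2}$. Unless $\partial_x^{p+1}U(0,\cdot)$ vanishes
identically, the error in the energy norm is therefore at least a constant times
$h^{p+1/2}$. For $p\geq2$, the new operators gain a full order in this norm.
\end{remark}

\section{Examples}

We carry out the construction for the classical first derivative operators of
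orders $(2,1)$ and $(4,2)$ \cite{Strand}. Vectors are listed from index zero, and
omitted entries are zero. After the modification \eqref{rank2}, the residual in
\eqref{zJ} can be computed from
\begin{equation}\label{zf}
z_J=-\tilde D^Tf-\sum_{j\geq J}S_j\phi,\qquad f=\tilde Q\phi-H\phi'.
\end{equation}
In both examples, the fully compatible operator is
\[
D_2^{(b)}=\tilde DB\tilde D
-H^{-1}\Bigl(b_0\Bigl(\frac{z_Jz_J^T}{s_J}+\kappa\Pi\Bigr)
+\sum_{j\geq J}b_jS_j\Bigr),\qquad\kappa\geq0 .
\]

\subsection{A second order operator}

Here $H=\diag(\frac12,1,1,\dots)$ and $\theta=\frac12$. With $\alpha=(1,-2,1)^T$
and $\beta=\frac12(0,1,-2,1)^T$, the first four rows of $\tilde Q$ are
\[
\frac14\begin{bmatrix}
-2&1&2&-1&0\\
-1&0&-1&2&0\\
-2&1&0&1&0\\
1&-2&-1&0&2
\end{bmatrix}.
\]
In the interior, $u^TS_ju=\frac14(u_{j-1}-2u_j+u_{j+1})^2$. For $J=6$, we find
\[
z_6=\tfrac18(-4,5,4,-3,-2,-4,4)^T,\qquad s_6=\tfrac34>0 .
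\]

\subsection{A fourth order operator}

Here $H=\diag(\frac{17}{48},\frac{59}{48},\frac{43}{48},\frac{49}{48},1,\dots)$.
Above the diagonal, the entries of $Q$ with both indices at most three are
\[
Q_{01}=Q_{12}=Q_{23}=\tfrac{59}{96},\qquad Q_{02}=-\tfrac1{12},\qquad
Q_{03}=-\tfrac1{32},\qquad Q_{13}=0,
\]
and the others are given by $a_1=\frac23$ and $a_2=-\frac1{12}$. We have
$\theta=-\frac{43}{48}$, and choose
\[
\alpha=\tfrac13(3,-8,4,4,-1,-4,2)^T,\qquad
\beta=\tfrac1{108}(0,-5,7,4,-4,-7,5)^T .
\]
The interior energy density is
\[
u^TM_ju=\tfrac1{24}(u_{j-2}-4u_{j-1}+3u_j)^2+\tfrac16(u_{j+1}-u_{j-1})^2
+\tfrac1{24}(3u_j-4u_{j+1}+u_{j+2})^2,
\]
which reproduces the interior stencil in \cite{M}. The vector $S_j\phi$ has the
entries $\frac16(-1,2,0,-2,1)$ on $j-2,\dots,j+2$. For $J=7$, formula \eqref{zf}
gives
\[
f=\tfrac1{144}(0,-167,157,139,-43,-172,86)^T,\qquad
z_7=-\tilde D^Tf+\tfrac16(e_5-e_6-e_7+e_8),
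\]
and $s_7=\frac{67}4-f^TH^{-1}f\approx11.54>0$.

\section{Conclusion}

We have shown that full compatibility does not require a loss of accuracy. For
every $p$, narrow and fully compatible operators for variable coefficients exist
with interior order $2p$, closure order $p$ and boundary derivative order $p+1$.
The only obstruction is the accuracy of the first row of the first derivative
operator, and a rank-two modification removes it. The closure can be chosen
without increasing the spectral radius of the interior stencil. For elastic waves,
the operators give an explicit, energy-conserving scheme with a proved convergence
rate.

We have not minimized the width of the closures or their error constants, and we
do not claim that the two short closures in Section 5 attain the spectral bound of
Corollary \ref{cor}. The rate in Theorem \ref{thm_err} may also be improvable for
$\|\ve\|_h$ alone.

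\end{document}
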